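\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CL}{\operatorname{CL}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\CSP}{\operatorname{CSP}}

\title{Separating Non-redundancy and Chain Length with Two Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Guruswami, and Putterman recently found a relation of arity $4$ on a
domain of size $3$ whose chain length is $\Omega(n^3)$ and whose non-redundancy
is at most $n^3/2^{\Omega(\log^* n)}$. We give a short proof of their theorem,
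using the relation on $\{0,1,2\}$ defined by $y(x+z)=2z$ and $xzw=0$. The only
result we quote is Fox's bound for the $(6,3)$-problem, which the original proof
also uses.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) is specified by a relation
$R\subseteq D^r$, and an instance imposes $R$ on some $r$-tuples of $n$
variables. Bessiere, Carbonnel, and Katsirelos~\cite{BCK20} introduced two
measures of how many such constraints can be logically independent. The
\emph{non-redundancy} $\NRD(R,n)$ is the most constraints one can have if each
can be violated while all the others hold. The \emph{chain length} $\CL(R,n)$ is
the most one can list if each can be violated while all the earlier ones hold.
Thus $\NRD(R,n)\le\CL(R,n)$. The gap between the two matters in at least two
settings.

\paragraph{Sparsifiability.} Up to polylogarithmic factors, the non-redundancy
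of the complementary relation determines how far unweighted instances can be
sparsified. For weighted instances, its chain length does~\cite{BG25}.

\paragraph{Learnability.} Learning an instance from partial membership queries
takes $\Omega(\NRD(R,n))$ queries, while $O(\CL(R,n)\log n)$ queries
suffice~\cite{BCK20}.

\subsection{Comparing Non-redundancy and Chain Length}

The standard way to bound non-redundancy is to describe the relation by
low-degree polynomials and count dimensions~\cite{JP19,CJP20,LW20}. This bounds
chain length equally well, so it cannot separate the two. Other
bounds~\cite{BCK20,BGP26a} come from the $(6,3)$-problem of Ruzsa and
Szemer\'edi~\cite{RS78}. Brakensiek, Guruswami, and Putterman~\cite{BGP26b}
obtained the first separation by showing that a bound of this second kind can
hold for a relation with long chains.

Their proof begins with a ternary \emph{conditional} predicate, given by a list
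of sign patterns. They bound its non-redundancy by passing to a random
tripartite subinstance and examining the configurations on six vertices. They
then transfer both the chain and the upper bound to arity $4$. Transferring the
upper bound takes a lifting inequality from~\cite{BGP26a} and an eight-term
quadratic polynomial, checked in nine cases, to which the results
of~\cite{CJP20,LW20} are applied.

\subsection{Our Work}

We prove the same theorem directly.

\begin{theorem}[{\cite[Theorem 1.1]{BGP26b}}]\label{thm:main}
Some relation $R\subseteq\{0,1,2\}^4$ satisfies both $\CL(R,n)\ge\Omega(n^3)$
and $\NRD(R,n)\le n^3/2^{\Omega(\log^* n)}$.
\end{theorem}

We also recover the finer bound $\NRD(R,n)\le O(n\cdot f^{(3)}(n,6,3))$
of~\cite{BGP26b}, and this step quotes no outside result.

\paragraph{The Relation and an Overview of the Proof.}
The relation is the solution set of $y(x+z)=2z$ and $xzw=0$. Think of $x,z,w$ as
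switches, which are on when nonzero. The second equation forbids turning on all
three. The first makes $y$ report which of $x$ and $z$ are on: it is $0$ if only
$x$ is, $2$ if only $z$ is, and $1$ if both are.

To get a long chain, we turn on the three switches of one constraint and
indicate by $y$ whether a difference of indices is too small, correct, or too
large. In a non-redundant instance, only $O(n^2)$ constraints can be violated
through the first equation, because it is quadratic. Among the others, no three
with the same last variable can form a triangle, because one variable $y$ would
have to make two different reports. No conditional predicates, lifting, random
partition, or analysis of six-vertex configurations are needed.

\paragraph{Relation to Earlier Work.}
The plan of playing a lexicographically ordered chain of additive triples
against the $(6,3)$-theorem is due to~\cite{BGP26b}, and our relation was
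derived from theirs. If one merges the signs $0$ and $+$ in the first and third
coordinates of their predicate $Q$, one obtains, after renaming, the solutions
of $y(x+z)=2z$ with $x,z\in\{0,1\}$. The use of a fourth coordinate as a switch
comes from~\cite{BGJ25}. Sorting constraints by the way they are violated is the
idea behind conditional non-redundancy~\cite{BCK20,BG25}, and the dimension
count is that of~\cite{JP19,CJP20,LW20}. Our contribution is the description by
two equations and the direct argument it allows.

\subsection{AI Acknowledgment}

The proof and the text of this note were produced by an AI model, Claude.

\section{Preliminaries}

\subsection{CSPs, $\NRD$, and $\CL$}

Let $R\subseteq D^r$ and $[n]=\{1,\dots,n\}$. An \emph{instance} of $\CSP(R)$ on
$n$ variables is a set of \emph{constraints} $S\in[n]^r$. An assignment
$\varphi:[n]\to D$ \emph{satisfies} $S$ if
$(\varphi(S_1),\dots,\varphi(S_r))\in R$, and \emph{violates} it otherwise.

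\begin{definition}
An instance is \emph{non-redundant} if each constraint $S$ has a \emph{witness}:
an assignment $\varphi_S$ that violates $S$ and satisfies every other
constraint. A linearly ordered instance is a \emph{chain} if, for each
constraint $S$, some assignment violates $S$ and satisfies every earlier
constraint. We write $\NRD(R,n)$ and $\CL(R,n)$ for the largest sizes of a
non-redundant instance and of a chain on $n$ variables.
\end{definition}

\subsection{Extremal Combinatorics}

Let $f^{(3)}(n,6,3)$ be the largest number of edges in an $n$-vertex $3$-uniform
hypergraph in which any three edges cover at least seven vertices. The following
is the standard consequence of Fox's bound for the triangle removal lemma.

\begin{fact}[\cite{Fox11}]\label{fact:fox}
There is a constant $c>0$ such that $f^{(3)}(n,6,3)\le n^2/2^{c\log^* n}$ for
all large $n$.
\end{fact}

We use the usual tripartite form of the problem.

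\begin{definition}
A \emph{triangle} in $H\subseteq[n]^3$ consists of $e,f,g\in H$, not all equal,
with
\[
e_1=f_1,\qquad f_2=g_2,\qquad g_3=e_3.
\]
Let $T(n)$ be the largest size of a set $H\subseteq[n]^3$ with no triangle.
\end{definition}

View such an $H$ as a hypergraph on three disjoint copies of $[n]$. Two distinct
edges $e,e'$ share at most one vertex, since otherwise $(e,e',e)$, $(e,e,e')$,
or $(e,e',e')$ is a triangle. Three edges on six vertices would therefore meet
pairwise in three different vertices. Any two of these vertices lie in a common
edge, so there is one in each copy of $[n]$, and the edges form a triangle.
Hence
\begin{equation}\label{eq:T}
T(n)\le f^{(3)}(3n,6,3).
\end{equation}

\section{The Separating Relation}

Let $R$ be the set of $(x,y,z,w)\in\{0,1,2\}^4$ that satisfy, over the integers,
\begin{align}
y(x+z)&=2z,\label{eq:quad}\\
xzw&=0.\label{eq:cubic}
\end{align}
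Equation~\eqref{eq:quad} always holds when $x=z=0$. Otherwise it says that
$y=2z/(x+z)$, which forces
\begin{equation}\label{eq:report}
y=\begin{cases}
0&\text{if }x>0\text{ and }z=0,\\
1&\text{if }x>0\text{ and }z>0\quad(\text{since then }0<y<2),\\
2&\text{if }x=0\text{ and }z>0.
\end{cases}
\end{equation}

\subsection{Lower Bounding Chain Length}

\begin{lemma}\label{lem:CL}
$\CL(R,n)\ge\lfloor n/5\rfloor^3$.
\end{lemma}

\begin{proof}
Let $N=\lfloor n/5\rfloor$. We use fewer than $5N$ variables: $x_i,z_i,w_i$ for
$i\in[N]$, and $y_t$ for integers $|t|<N$. Take the constraints
\[
S_{ijk}=(x_i,\,y_{j-i},\,z_j,\,w_k),\qquad (i,j,k)\in[N]^3,
\]
in lexicographic order. Given $(i,j,k)$, set $x_i,z_j,w_k$ to $1$ and all other
$x$-, $z$-, and $w$-variables to $0$. Set $y_t$ to $0$, $1$, or $2$ according as
$t$ is less than, equal to, or greater than $j-i$. Then $S_{ijk}$ receives
$(1,1,1,1)\notin R$, while an earlier constraint $S_{i'j'k'}$ receives
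\[
\begin{array}{ll}
(0,*,0,*)&\text{if }i'<i,\ j'\ne j,\\
(0,2,1,*)&\text{if }i'<i,\ j'=j,\\
(1,0,0,*)&\text{if }i'=i,\ j'<j,\\
(1,1,1,0)&\text{if }i'=i,\ j'=j,\ k'<k.
\end{array}
\]
These tuples lie in $R$ whatever the starred values are.
\end{proof}

\subsection{Upper Bounding Non-redundancy}

\begin{lemma}\label{lem:NRD}
$\NRD(R,n)\le 2n^2+n\cdot T(n)$.
\end{lemma}

\begin{proof}
Fix a non-redundant instance with witnesses $\varphi_S$. For a constraint
$S=(a,b,c,d)$, write equation~\eqref{eq:quad} as the polynomial
$q_S=X_b(X_a+X_c)-2X_c\in\mathbb{R}[X_1,\dots,X_n]$.

First consider the constraints $S$ with $q_S(\varphi_S)\ne0$. Since
$q_{S'}(\varphi_S)=0$ for all $S'\ne S$, their polynomials are linearly
independent. These polynomials lie in the span of the $n+\binom{n+1}{2}\le2n^2$
monomials of degree one or two, so there are at most $2n^2$ such constraints.

Group the remaining constraints by their last variable $d\in[n]$, and let $H_d$
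be the set of $e\in[n]^3$ for which $(e,d)$ is one of them. It suffices to show
that $H_d$ has no triangle. Suppose that $e,f,g\in H_d$ satisfy $e_1=f_1$,
$f_2=g_2$, and $g_3=e_3$, and let $\varphi$ be the witness of $(e,d)$. It
obeys~\eqref{eq:quad} on every constraint, so it must break~\eqref{eq:cubic} on
$(e,d)$. That is, $\varphi$ is nonzero on $e_1$, $e_3$, and $d$.

If $f\ne e$, then $(f,d)$ is satisfied, and~\eqref{eq:cubic} gives
$\varphi(f_3)=0$. Likewise, if $g\ne e$, then $\varphi(g_1)=0$. So
by~\eqref{eq:report},
\[
\varphi(f_2)=\begin{cases}1&\text{if }f=e,\\0&\text{if }f\ne e,\end{cases}
\qquad\qquad
\varphi(g_2)=\begin{cases}1&\text{if }g=e,\\2&\text{if }g\ne e.\end{cases}
\]
As $f_2=g_2$, we must have $f=g=e$.
\end{proof}

\subsection{The Separation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:CL}. By Lemma~\ref{lem:NRD},
inequality~\eqref{eq:T}, and Fact~\ref{fact:fox},
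\[
\NRD(R,n)\le 2n^2+n\cdot f^{(3)}(3n,6,3)\le\frac{n^3}{2^{\Omega(\log^* n)}}.
\qedhere
\]
\end{proof}

The middle expression is $O(n\cdot f^{(3)}(n,6,3))$, which is the finer bound
mentioned in the introduction. Indeed, keeping $n$ random vertices out of $3n$
shows that $f^{(3)}(3n,6,3)=O(f^{(3)}(n,6,3))$, and disjoint edges show that
$f^{(3)}(n,6,3)\ge\lfloor n/3\rfloor$.

The next two remarks are not needed for the proof.

\begin{remark}\label{rem:tight}
Lemma~\ref{lem:NRD} has a converse: $\NRD(R,4n)\ge n\cdot T(n)$. Given
$H\subseteq[n]^3$ with no triangle, take the constraints
$(x_{e_1},y_{e_2},z_{e_3},w_k)$ for $e\in H$ and $k\in[n]$. To violate the one
indexed by $(e,k)$, set its four variables to $1$, set $y_{g_2}=2$ for each
$g\in H\setminus\{e\}$ with $g_3=e_3$, and set everything else to $0$. Since $H$
has no triangle, $y_{e_2}$ is assigned only once, and every $f\ne e$ with
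$f_1=e_1$ has $y_{f_2}=z_{f_3}=0$. So every other constraint receives one of the
four patterns in the proof of Lemma~\ref{lem:CL}.
\end{remark}

\begin{remark}
In Lemma~\ref{lem:CL} the index $k$ of the fourth variable changes fastest. In
\cite[Section 3.3.2]{BGP26b} it changes slowest, and the verification there uses
that the ternary witnesses satisfy $Q$ on later constraints as well. They need
not, since they can put $+$ in the first coordinate. Letting the fourth variable
change fastest repairs that step, so the result of~\cite{BGP26b} is unaffected.
\end{remark}

\section{Conclusion}

We have shown that one quadratic equation and one monomial suffice to separate
chain length from non-redundancy. By Lemma~\ref{lem:NRD} and
Remark~\ref{rem:tight}, bounding the non-redundancy of this relation is
equivalent to bounding $T(n)$. Some form of the Ruzsa--Szemer\'edi theorem is
therefore unavoidable for it, and any improvement to Fact~\ref{fact:fox} would
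widen the proven gap. Our argument does not address
\cite[Conjecture 4.1]{BGP26b}, which predicts a polynomial gap for some relation.

\end{document}
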